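\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Zeros of weighted forms over $C_i$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over an arbitrary $C_i$ field, $r$ weighted forms of degree
$d$ in variables of weights $a_0,\ldots,a_n$ have a common nontrivial zero
whenever $a_0^i+\cdots+a_n^i>rd^i$ (Main Theorem). The field is not
required to have normic forms. We apply this to diagonal equations with
unequal exponents and to intersections of divisors in toric varieties.
\end{abstract}

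\maketitle

\tableofcontents

\section{Introduction}

The notion of a $C_i$ field comes from the work of Tsen (\cite{ts36}) and
Lang (\cite{la52}). A field is $C_i$ if every form of degree $d\geq1$ over
it in more than $d^i$ variables has a nontrivial zero.

Finite fields are $C_1$. The property $C_i$ passes to algebraic extensions,
and if $K$ is $C_i$, then $K(t)$ and $K((t))$ are $C_{i+1}$ (\cite{la52},
\cite{na57}, \cite{gr66}).

The definition concerns only hypersurfaces in ordinary projective space, and
it is natural to ask how much more it implies. The $C_1$ conjecture, for
instance, predicts a rational point on every smooth proper separably
rationally connected variety over a $C_1$ field (cf.\ \cite{kol96} IV.6).
Most extensions of the definition were first obtained under the extra
assumption that the field has suitable normic forms (Definition
\ref{D:normic}). Lang used this assumption for systems of forms, and Nagata
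(\cite{na57}) removed it for forms of equal degree.

The same assumption appears when the variables carry weights. Koll\'ar
(\cite{kol96} IV.6.7) treated hypersurfaces of low degree in weighted
projective spaces over $C_1$ fields with normic forms of every degree.
Guilbot (\cite{gu14}) extended this to hypersurfaces in toric varieties. But
a $C_i$ field need not have the required normic forms (Example
\ref{E:nonormic}). The question is therefore whether the weighted bound
follows from the $C_i$ property alone. We prove that it does, for every $i$.

Everywhere below, $i$ is a positive integer. Fields may be finite or
imperfect, and of any characteristic.

\begin{maintheorem}
Let $K$ be a $C_i$ field. Give the variables $x_0,\ldots,x_n$ positive
integer weights $a_0,\ldots,a_n$, and let
$f_1,\ldots,f_r\in K[x_0,\ldots,x_n]$ be weighted forms of degree $d\geq1$.
If
$$a_0^i+\cdots+a_n^i>r\,d^i,$$
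then $f_1,\ldots,f_r$ have a common zero in $K^{n+1}\setminus\{0\}$.
\end{maintheorem}

In geometric terms, under this inequality any $r$ hypersurfaces of degree
$d$ in $\mathbb{P}(a_0,\ldots,a_n)$ share a $K$-point, whatever their
singularities. The inequality cannot be weakened to $\geq$ (Example
\ref{E:sharp}).

The theorem has the following two consequences.

\begin{corollary}\label{C:diagonal}
Let $K$ be a $C_i$ field, and let $e_0,\ldots,e_n$ be positive integers with
$\sum_k e_k^{-i}>r$. Then every system
$$c_{j0}x_0^{e_0}+\cdots+c_{jn}x_n^{e_n}=0,\qquad j=1,\ldots,r,$$
with coefficients in $K$ has a nontrivial solution in $K$.
\end{corollary}

\begin{corollary}\label{C:toric}
Let $X$ be a projective $\mathbb{Q}$-factorial split toric variety over a
$C_i$ field $K$, with invariant prime divisors $D_\rho$. Let $C$ be an
invariant curve spanning an extremal ray of the cone of curves. Let
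$H_1,\ldots,H_r$ be effective Weil divisors defined over $K$, with
$H_j\cdot C=d>0$ for all $j$. If
$$\sum_{D_\rho\cdot C>0}(D_\rho\cdot C)^i>r\,d^i,$$
then $H_1\cap\cdots\cap H_r$ has a $K$-point.
\end{corollary}

Our proof combines two known devices. One is the substitution of anisotropic
systems into each other, as in \cite{la52} and \cite{na57}. The other is the
comparison of exponential with polynomial growth, as in Karush's proof of
the Kraft--McMillan inequality (\cite{ka61}).

We do not settle the companion problem for equations of different degrees
$d_j$, where the expected condition is $\sum a_k^i>\sum d_j^i$. With all
weights equal to $1$, this is the older problem of removing normic forms
from Lang's theorem on systems of different degrees (see \cite{la52} and
\cite{pf95} Chapter 5). Our construction keeps the degrees uniform by
setting some variables equal to zero, and it has no corresponding operation
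on equations.

\section{Preliminaries}

Given weights $a_0,\ldots,a_n$, a \emph{weighted form} of degree $d$ is a
linear combination of monomials $x_0^{b_0}\cdots x_n^{b_n}$ with
$\sum a_kb_k=d$. A \emph{form} is a weighted form for which all weights are
$1$. The zero polynomial counts as a weighted form of every degree.

\begin{definition}\label{D:system}
A finite nonempty list of weighted forms of positive degree over $K$ is
\emph{anisotropic} if the origin is its only common zero with coordinates in
$K$. A \emph{system of degree $D$} is a list of $s\geq1$ forms, all of
degree $D\geq1$, in $N\geq1$ variables. Its \emph{ratio} is $N/s$.
\end{definition}

The $C_i$ hypothesis enters the proof only through the following result.

\begin{theorem}[Lang, Nagata; \cite{na57}, or \cite{pf95} Chapter 5]
\label{T:LN}
Over a $C_i$ field, $s$ forms of degree $D\geq1$ in more than $sD^i$
variables have a common nontrivial zero. Equivalently, an anisotropic system
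of degree $D$ has ratio at most $D^i$.
\end{theorem}

\begin{definition}[\cite{la52}]\label{D:normic}
A \emph{normic form} of order $i$ and degree $a$ is an anisotropic form of
degree $a$ in $a^i$ variables.
\end{definition}

There are two direct ways of turning weighted forms into forms.

\begin{example}\label{E:direct}
The substitution $x_k=y_k^{a_k}$ defines a finite morphism
$\mathbb{P}^n\rightarrow\mathbb{P}(a_0,\ldots,a_n)$. With Theorem
\ref{T:LN}, it yields a zero when $n+1>rd^i$. This can be far from the
truth. For a diagonal equation with exponents $2,2,2,4,4,4,6,6,6$ we have
$\sum e_k^{-2}=49/48$, so Corollary \ref{C:diagonal} gives a solution over
any $C_2$ field. The substitution produces a form of degree $12$ in $9$
variables, whereas $145$ would be needed.

If $K$ has normic forms of order $i$ and degrees $a_0,\ldots,a_n$, one can
substitute these for $x_0,\ldots,x_n$, using disjoint sets of variables. The
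result is $r$ forms of degree $d$ in $\sum a_k^i$ variables, and Main
Theorem follows. This is the classical argument.
\end{example}

\begin{example}\label{E:nonormic}
The field $K=\bigcup_m\mathbb{F}_{p^{2^m}}$ is $C_1$ and is not
algebraically closed. It has no quadratic extension, so every binary
quadratic form over $K$ has a nontrivial zero. Hence $K$ has no normic form
of degree $2$.
\end{example}

\begin{example}\label{E:sharp}
Let $K=\mathbb{C}(t_1,\ldots,t_i)$, which is $C_i$. For $e\geq1$ put
$$\nu_e=\sum_{\alpha\in\{0,\ldots,e-1\}^i}t^\alpha x_\alpha^e.$$
This form is anisotropic, because its nonzero terms have different values
under the lexicographic valuation $K^\times\rightarrow\mathbb{Z}^i$. Let
$e_1,\ldots,e_r$ be any divisors of $d$. Write $\nu_{e_1},\ldots,\nu_{e_r}$
in disjoint sets of variables, and give the variables of $\nu_{e_j}$ the
weight $d/e_j$. We obtain an anisotropic list of $r$ weighted forms of
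degree $d$, with
$$\sum_k a_k^i=\sum_j e_j^i\,(d/e_j)^i=rd^i.$$

Equality also occurs for a single equation with unequal weights. Over
$\mathbb{C}(t)$, the weighted form $x^2+ty^4+t^3z^4$ is anisotropic, of
degree $4$ for the weights $2,1,1$.
\end{example}

For Corollary \ref{C:toric} we recall two facts about toric varieties. Let
$X$ be a projective $\mathbb{Q}$-factorial split toric variety over $K$,
with fan $\Delta$.

The first is the construction of homogeneous coordinates (\cite{co95}). Take
a variable $x_\rho$ for each ray $\rho$ of $\Delta$. Let $U$ be the open
subset of affine space consisting of the points for which the rays $\rho$
with $x_\rho=0$ lie in a common cone of $\Delta$. There is a toric morphism
$\pi:U\rightarrow X$ over $K$. An effective Weil divisor $H$ over $K$ is
given by a polynomial $F\in K[x_\rho]$ whose zero locus in $U$ is
$\pi^{-1}(\operatorname{Supp}H)$. For every monomial $\prod x_\rho^{b_\rho}$
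of $F$, the divisor $\sum b_\rho D_\rho$ is linearly equivalent to $H$.

The second is Reid's description of extremal rays, which depends only on the
fan.

\begin{theorem}[\cite{re83} Section 2]\label{T:Reid}
Let $N=\dim X$, and let $C$ be an invariant curve spanning an extremal ray.
Let $\rho_0,\ldots,\rho_N$ be the rays of the two maximal cones containing
the wall that corresponds to $C$. Then $D_\rho\cdot C=0$ for all other rays
$\rho$. If $D_{\rho_k}\cdot C>0$, then the rays $\rho_l$ with
$0\leq l\leq N$, $l\neq k$, span a cone of $\Delta$.
\end{theorem}

\section{Proof of Main Theorem}

We derive Main Theorem from a construction that works over every field. For
$m=(m_0,\ldots,m_n)\in\mathbb{Z}_{\geq0}^{n+1}$, write
$$|m|=m_0+\cdots+m_n,\qquad c(m)=\frac{|m|!}{m_0!\cdots m_n!}.$$

\begin{mainlemma}
Let $K$ be a field. Let $f_1,\ldots,f_r$ be an anisotropic list of weighted
forms of degree $d$ over $K$, with weights $a_0,\ldots,a_n$. Then each
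$e_k=d/a_k$ is an integer. For every $m\in\mathbb{Z}_{\geq0}^{n+1}$ there is
an anisotropic system over $K$ of degree $e_0^{m_0}\cdots e_n^{m_n}$ and of
ratio $c(m)/r^{|m|}$.
\end{mainlemma}

The proof uses three lemmas. In them, $f_1,\ldots,f_r$ and $e_k$ are as in
Main Lemma.

\begin{lemma}\label{L:divide}
Each weight $a_k$ divides $d$.
\end{lemma}

\begin{proof}
Consider the point with $x_k=1$ and all other coordinates $0$. Some $f_j$
does not vanish there, so it contains a monomial $x_k^b$. Then $a_kb=d$.
\end{proof}

\begin{lemma}\label{L:sum}
Finitely many anisotropic systems can be replaced by anisotropic systems of
the same respective degrees and ratios, all having the same number of forms.
\end{lemma}

\begin{proof}
Take $q$ copies of an anisotropic system in disjoint sets of variables.
Together they form an anisotropic system of the same degree, and the numbers
of forms and of variables are both multiplied by $q$. So we can bring the
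number of forms in each system to a common multiple of the original numbers.
\end{proof}

\begin{lemma}\label{L:substitute}
Let $I\subseteq\{0,\ldots,n\}$ be nonempty, and let $D$ be a positive
integer divisible by $e_k$ for every $k\in I$. Suppose that for each
$k\in I$ there is an anisotropic system of degree $D/e_k$ and ratio
$\lambda_k$. Then there is an anisotropic system of degree $D$ and ratio
$$\frac1r\sum_{k\in I}\lambda_k.$$
\end{lemma}

\begin{proof}
By Lemma \ref{L:sum}, we may assume that each given system has $s$ forms.
Write the $k$-th system as $g_{k1},\ldots,g_{ks}$. These are forms in a
tuple $y_k$ of $s\lambda_k$ variables, and we take the tuples $y_k$ to be
disjoint. For $k\notin I$, set $g_{kl}=0$ for all $l$. Define
$$F_{jl}=f_j(g_{0l},\ldots,g_{nl}),\qquad 1\leq j\leq r,\quad 1\leq l\leq s.$$

Each $F_{jl}$ is a form of degree $D$. To see this, let
$x_0^{b_0}\cdots x_n^{b_n}$ be a monomial of $f_j$. If $b_k>0$ for some
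$k\notin I$, the monomial becomes zero. Otherwise it becomes a form of
degree
$$\sum_k b_k\frac{D}{e_k}=\frac Dd\sum_k a_kb_k=D.$$

Suppose that all $F_{jl}$ vanish at a point $(y_k)_{k\in I}$ with
coordinates in $K$. For each $l$, the values of $g_{0l},\ldots,g_{nl}$ at
this point form a common zero of $f_1,\ldots,f_r$, so they are all zero.
Thus $g_{k1}(y_k)=\cdots=g_{ks}(y_k)=0$ for each $k\in I$, and this forces
$y_k=0$. Hence the system $(F_{jl})$ is anisotropic.

It has $rs$ forms and $s\sum_{k\in I}\lambda_k$ variables, which gives the
stated ratio.
\end{proof}

\begin{proof}[Proof of Main Lemma]
The $e_k$ are integers by Lemma \ref{L:divide}. We use induction on $|m|$.

\smallskip

\underline{Step 1.} For $m=0$, take the single form $y$ in one variable. It
is anisotropic, of degree $1$ and ratio $1$.

\smallskip

\underline{Step 2.} Let $|m|>0$. Put $D=\prod_k e_k^{m_k}$ and
$I=\{k: m_k>0\}$. For $k\in I$, let $m^{(k)}$ be obtained from $m$ by
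lowering $m_k$ by one. The induction hypothesis for $m^{(k)}$ gives an
anisotropic system of degree $D/e_k$ and ratio $c(m^{(k)})/r^{|m|-1}$. By
Lemma \ref{L:substitute}, there is an anisotropic system of degree $D$ and
ratio
$$\frac1{r^{|m|}}\sum_{k\in I}c(m^{(k)})
=\frac1{r^{|m|}}\sum_{k\in I}\frac{m_k}{|m|}\,c(m)
=\frac{c(m)}{r^{|m|}}.$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Assume that $f_1,\ldots,f_r$ is anisotropic. Put $e_k=d/a_k$ and
$$\sigma=\sum_{k=0}^n e_k^{-i}=\frac{a_0^i+\cdots+a_n^i}{d^i}.$$
We must show that $\sigma\leq r$.

\smallskip

\underline{Step 1.} Apply Theorem \ref{T:LN} to the system that Main Lemma
attaches to $m$. It gives $c(m)/r^{|m|}\leq\prod_k e_k^{im_k}$, that is,
\begin{equation}\label{Eq:term}
c(m)\prod_{k=0}^n\bigl(e_k^{-i}\bigr)^{m_k}\leq r^{|m|}
\qquad\text{for all }m\in\mathbb{Z}_{\geq0}^{n+1}.
\end{equation}

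\smallskip

\underline{Step 2.} Fix a positive integer $M$, and add the inequalities
\eqref{Eq:term} over all $m$ with $|m|=M$. By the multinomial theorem, the
left sides add up to $\sigma^M$. There are at most $(M+1)^n$ such $m$.
Therefore
$$\sigma^M\leq(M+1)^n\,r^M.$$
Taking $M$-th roots and letting $M$ tend to infinity, we obtain
$\sigma\leq r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:diagonal}]
Let $d$ be a common multiple of the $e_k$, and put $a_k=d/e_k$. The
equations are weighted forms of degree $d$, and
$\sum a_k^i=d^i\sum e_k^{-i}>rd^i$. Main Theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:toric}]
\underline{Step 1.} Number the rays $\rho_0,\ldots,\rho_N$ of Theorem
\ref{T:Reid} so that $a_k=D_{\rho_k}\cdot C$ is positive exactly for
$0\leq k\leq n$. Let $F_j$ be the equation of $H_j$ in homogeneous
coordinates, and let $f_j\in K[x_0,\ldots,x_n]$ be the result of the
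substitution
\begin{equation}\label{Eq:cox}
x_\rho=\begin{cases}
x_k&\text{if }\rho=\rho_k,\ 0\leq k\leq n,\\
0&\text{if }\rho=\rho_k,\ n<k\leq N,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
A monomial $\prod x_\rho^{b_\rho}$ of $F_j$ satisfies
$\sum b_\rho(D_\rho\cdot C)=d$. If it survives the substitution, then
$b_{\rho_k}=0$ for $n<k\leq N$. The rays in the last case of \eqref{Eq:cox}
have $D_\rho\cdot C=0$. Hence $\sum_{k\leq n}a_kb_{\rho_k}=d$.

Multiply $d$ and all $a_k$ by a common denominator. This preserves the
inequality $\sum_{k\leq n}a_k^i>rd^i$, and the $f_j$ are now weighted forms
of degree $d$ with positive integer weights. By Main Theorem, they have a
common zero $(x_0,\ldots,x_n)\in K^{n+1}\setminus\{0\}$.

\smallskip

\underline{Step 2.} Let $x$ be the point of affine space determined by this
zero through \eqref{Eq:cox}. Choose $k\leq n$ with $x_k\neq0$. Every
vanishing coordinate of $x$ belongs to one of the rays $\rho_l$ with
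$0\leq l\leq N$, $l\neq k$. These rays span a cone of $\Delta$ by Theorem
\ref{T:Reid}, so $x\in U(K)$. All $F_j$ vanish at $x$. Thus $\pi(x)$ is a
$K$-point of $H_1\cap\cdots\cap H_r$.
\end{proof}

\end{document}
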